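# Stochastic homogenization of Hamilton–Jacobi equations depending on $u/\varepsilon$, with the sharp mixing exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove almost sure homogenization of $u_t+H(x/\varepsilon,u/\varepsilon,Du)=0$ for convex coercive Hamiltonians that are random in both fast variables. We assume that events in two cubes of side $R$, at distance at least $R$, have covariance $O((\log R)^{-\kappa})$ for some $\kappa>1$. The result is false for $\kappa=1$, already for a smooth one-dimensional Hamiltonian $p^2-f^2$. The same threshold governs fronts whose normal speed is random in both space and time. The proof starts from the implicit Lax–Oleinik formula of Su and Yan.

## 1. Introduction

We study
$$u^\varepsilon_t+H\Big(\frac x\varepsilon,\frac{u^\varepsilon}\varepsilon,Du^\varepsilon\Big)=0\ \text{ in }\mathbb R^d\times(0,\infty),\qquad u^\varepsilon(\cdot,0)=g. \tag{1}$$
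The graph of $u^\varepsilon$ is an interface moving through a fixed heterogeneous medium in $\mathbb R^{d+1}$. It may advance, recede or be pinned.

### Previous results

Imbert and Monneau [IM], motivated by dislocation dynamics, homogenized (1) for periodic $H$; see also Barles [B]. Achdou and Patrizi [AP] obtained the rate $\varepsilon^{1/3}$. Mitake, Ni and Tran [MNT] obtained the optimal rate $\varepsilon$ for convex superlinear $H$. Jin [J] treats a perturbative viscous case. All these results assume periodicity.

If $H$ is convex and independent of $u$, stationarity and ergodicity suffice [S, RT], by Kingman's subadditive theorem. That argument breaks down for (1). The cost of the first part of a path determines the height, and hence the medium, in which the second part is run. To our knowledge, homogenization of (1) in a medium random in both variables was open even under a finite range of dependence.

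The same obstruction arises for fronts,
$$w^\varepsilon_t+\nu(x/\varepsilon,t/\varepsilon)\,|Dw^\varepsilon|=0,\qquad w^\varepsilon(\cdot,0)=g. \tag{2}$$
The closest results are the following.

- Jing, Souganidis and Tran [JST] homogenize (2) when $\nu$ is periodic in space and stationary ergodic in time.
- Burago, Ivanov and Novikov [BIN] treat the related G-equation under a finite range of dependence in time.
- The non-autonomous subadditive theorem of Zhang and Zlatoš [ZZ] gives almost sure limits under polynomial mixing between the entire past and the entire future.
- Blondel, Hilário and Teixeira [BHT] need only covariances between two boxes. They prove a law of large numbers for one-dimensional random walks when these decay like $R^{-a}$ with $a>8$, and note that this is not believed to be optimal.
- Bakhtin and Li [BL] show that weak mixing does not guarantee an asymptotic speed.

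### New results

Put $D=d+1$ and $z=(y,r)\in\mathbb R^D$. Let $H(z,p)$ be a random continuous function, realized on its completed canonical probability space. We make the following assumptions, with deterministic constants $c_0,C_0>0$ and a deterministic finite convex function $H^+$.

- **(H1)** $H$ is convex in $p$, and $c_0|p|-C_0\le H(z,p)\le H^+(p)$.
- **(H2)** $H$ is uniformly continuous on $\mathbb R^D\times\{|p|\le n\}$ for every $n$, and $C_0$-Lipschitz in $r$.
- **(H3)** The law of $H$ is invariant under translations of $z$ by $\mathbb Z^D$.

Let $\mathcal F(Q)$ be the $\sigma$-field generated by $H(z,\cdot)$, $z\in Q$. Define
$$\alpha(R)=\sup|\mathbb P(E\cap E')-\mathbb P(E)\mathbb P(E')|.$$
The supremum is over $E\in\mathcal F(Q)$ and $E'\in\mathcal F(Q')$, where $Q,Q'$ are axis-parallel cubes of side $R$ at distance at least $R$. Our mixing condition is
$$\alpha(R)\le C(\log R)^{-\kappa}\qquad(R\ge2).\tag{M$_\kappa$}$$

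For Lipschitz $g$, standard viscosity theory gives a unique solution of (1) that is Lipschitz on each strip $\mathbb R^d\times[0,T]$. No Lipschitz bound uniform in $\varepsilon$ will be used.

**Theorem A.** *Assume (H1)–(H3) and (M$_\kappa$) with $\kappa>1$. There is a deterministic convex coercive function $\overline H$ with the following property. Almost surely, for every Lipschitz $g$, $u^\varepsilon$ converges locally uniformly on $\mathbb R^d\times[0,\infty)$ to the solution of*
$$\bar u_t+\overline H(D\bar u)=0,\qquad \bar u(\cdot,0)=g.$$

We assume no monotonicity in $u$ and no sign condition that would exclude pinning.

**Theorem B.** *There is a $\mathbb Z^2$-stationary smooth field $f:\mathbb R^2\to[1,2]$, with uniformly bounded derivatives, such that $H=p^2-f(y,r)^2$ satisfies (H1)–(H3) and (M$_1$), but (1) does not homogenize. More precisely, let $g(x)=2|x|$. There are deterministic $\varepsilon_j\to0$ such that almost surely, for all large $j$,*
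$$u^{\varepsilon_j}(1,\tfrac12)\le\tfrac54\quad(j\text{ odd}),\qquad u^{\varepsilon_j}(1,\tfrac12)\ge\tfrac{15}8\quad(j\text{ even}).$$

In particular, the theorem of [S, RT] does not extend to (1).

**Theorem C.** *Let $\nu(x,t)$ be $\mathbb Z^{d+1}$-stationary, uniformly Lipschitz, and bounded between two positive constants. Assume (M$_\kappa$) for $\nu$ with $\kappa>1$, but only for pairs of cubes whose time projections are at distance at least $R$. Then there is a deterministic compact convex set $\mathcal W$ such that almost surely, for every Lipschitz $g$, the solution of (2) satisfies*
$$w^\varepsilon(x,t)\to\min_{\xi\in\mathcal W}g(x-t\xi)$$
*locally uniformly. This fails for $\kappa=1$ and $d=1$.*

For these fronts, Theorem C replaces the polynomial hypotheses of [ZZ] and [BHT] by a logarithmic two-box hypothesis with the optimal exponent. Its positive part holds in every dimension.

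### Method

Su and Yan [SY] represent the solution by a Lax–Oleinik formula in which the solution itself is frozen inside the Lagrangian. This idea was developed in [WWY] and applied to periodic homogenization in [MNT], where curves are also manipulated in $(x,u)$-space. We use it to turn (1) into a random order on $\mathbb R^{d+2}$, and we prove that this order has a deterministic asymptotic cone.

The main new tool is a finite-size criterion in weak $L^q$, valid for $q$ arbitrarily close to $1$ (Proposition 3). The strategy of defining a speed by likely events, and then exploiting a deviation of positive probability to improve it, comes from [BHT]. The counterexample uses long corridors, as in [Z, BL].

## 2. From the implicit formula to a random order

Let $L(z,v)=\sup_p\,(p\cdot v-H(z,p))\in(-\infty,\infty]$. A *trajectory* is a Lipschitz curve $s\mapsto(\gamma(s),U(s),s)\in\mathbb R^{d+2}$, defined on a compact interval of positive length, such that
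$$\dot U\ge L(\gamma,U,\dot\gamma)\quad\text{a.e.}$$
We write $P\to P'$ if a trajectory goes from $P$ to $P'$.

**Lemma 1.** *For $\varepsilon=1$ and $t>0$,*
$$u(x,t)=\min\{r:\ (y,g(y),0)\to(x,r,t)\text{ for some }y\}.$$

*Proof.* Work on a fixed strip, and let $n\ge\operatorname{Lip}u$. Set $L_n(z,v)=\max_{|p|\le n}(p\cdot v-H(z,p))$, so that $L_n\uparrow L$. By (H1), the subgradients of $H(z,\cdot)$ on $\{|p|\le\operatorname{Lip}u\}$ are bounded by some $\rho_0$. For these $p$ and all $\rho\ge\rho_0$,
$$H(z,p)=\max_{|v|\le\rho}(p\cdot v-L_n(z,v)).$$

Following [SY], regard $L_n(x,u(x,t),v)$ as a given running cost. It is bounded and uniformly continuous for $|v|\le\rho$, and $u$ solves its Bellman equation. By the classical uniqueness theorem for that equation [BC, Ch. III], $u$ is the value function. Thus for $s<t$,
$$u(x,t)=\min_{\gamma(t)=x,\ |\dot\gamma|\le\rho}\Big\{u(\gamma(s),s)+\int_s^tL_n\big(\gamma,u(\gamma,\sigma),\dot\gamma\big)\,d\sigma\Big\}.\tag3$$
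The minimum exists because convexity in $v$ makes the integral lower semicontinuous. Since $\rho$ is arbitrary, every Lipschitz curve satisfies
$$\tfrac{d}{ds}u(\gamma(s),s)\le L(\gamma,u(\gamma,s),\dot\gamma)\quad\text{a.e.}\tag4$$

Along a trajectory from $(y,g(y),0)$, put $F(s)=u(\gamma(s),s)-U(s)$. Then $F(0)=0$ and $\dot F\le C_0|F|$, so $F\le0$. This proves "$\le$".

Conversely, take minimizers of (3) with $s=0$ and $\rho=\rho_0$, and let $\gamma$ be a subsequential limit as $n\to\infty$. Lower semicontinuity for each fixed $L_m$, followed by monotone convergence, gives
$$u(x,t)\ge g(\gamma(0))+\int_0^tL(\gamma,u(\gamma,s),\dot\gamma)\,ds.$$
So (4) is an equality a.e., and $U(s)=u(\gamma(s),s)$ defines a trajectory attaining the minimum. ∎

We write vectors as $\zeta=(\xi,h,\tau)\in\mathbb R^d\times\mathbb R\times\mathbb R$. Let $\pi$ be the projection that deletes the time coordinate. The relation $\to$ has three elementary properties.

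**(R1)** It is transitive and invariant under time translations.

**(R2)** There is $e=(0,e_h,e_\tau)$, with $e_h,e_\tau\ge1$, such that $P\to P+\zeta$ for all $P$ and all $\zeta$ in the convex cone
$$\mathcal K=\{\zeta:\ |\zeta-se|\le s\text{ for some }s>0\}.$$
Indeed, $L\le C_0$ for $|v|\le c_0$. So straight segments with $\tau>0$, $|\xi|\le c_0\tau$ and $h\ge C_0\tau$ are trajectories. Take $e_\tau=1+1/c_0$ and $e_h=1+C_0(e_\tau+1)$.

**(R3)** A trajectory with increment $\zeta$ satisfies
$$h\ge p\cdot\xi-\tau H^+(p)\quad\text{for all }p,\tag5$$
and has length at most $\Lambda|\zeta|$, where $\Lambda$ is deterministic. Inequality (5) is immediate. For the length, $\dot U\ge|\dot\gamma|-C$ gives $\int|\dot\gamma|\le h+C\tau$ and $\int|\dot U|\le h+2C\tau$.

Hence the event $\{P\to P+\zeta\}$ depends only on the medium within distance $\Lambda|\zeta|$ of $\pi P$.

The events below that assert the existence of a trajectory are measurable. With a fixed Lipschitz bound and compact constraints on the endpoints, they are closed conditions on $H$, by Arzelà–Ascoli and the integrated inequalities $\dot U\ge p\cdot\dot\gamma-H(\gamma,U,p)$. In general they are countable unions of such conditions.

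Call $\zeta$ *attainable* if almost surely, for every $\rho$ and all sufficiently large $R$,
$$P\to P+R\zeta\quad\text{for all }|P|\le\rho R.$$
By stationarity, this implies $\sup_P\mathbb P(P\not\to P+R\zeta)\to0$. The attainable vectors form a deterministic convex cone that contains $\mathcal K$ and is contained in $\{\tau>0\}$. Define
$$\ell(\zeta)=\inf\{b\in\mathbb R:\ \zeta+be\text{ is attainable}\}.$$
Then $\ell$ is sublinear, $|\ell(\zeta)|\le|\zeta|$, and $\ell(\zeta+be)=\ell(\zeta)-b$. In particular $\ell$ is 1-Lipschitz. Every $\zeta$ with $\ell(\zeta)<0$ is attainable, and $\mathcal C=\{\ell\le0\}$ is the closure of the attainable cone.

**Theorem 2 (shape theorem).** *Under the assumptions of Theorem A, the following holds almost surely. For all $\rho,\delta>0$, all sufficiently large $R$, all $|P|\le\rho R$ and all $|\zeta|\le\rho$:*

1. *if $\ell(\zeta)\le-\delta$, then $P\to P+R\zeta$;*
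2. *if $P\to P+R\zeta$, then $\ell(\zeta)\le\delta$.*

Part 1 follows from the definition. Take $\zeta'$ within $\delta/3$ of $\zeta$ in a fixed finite net. Then $\zeta''=\zeta'-\delta e/3$ is attainable and $\zeta-\zeta''\in\mathcal K$. Sections 3–5 prove part 2.

## 3. A finite-size criterion

Fix $q\in(1,\kappa)$ and a vector $\zeta=(\xi,h,\tau)$ with $\xi\ne0$. Set
$$T_R(a)=\sup_P\mathbb P\big(P\not\to P+R(\zeta+ae)\big).$$
By (R2), $T_R$ is nonincreasing and vanishes for $a\ge|\zeta|$.

By (R3), there is $\Lambda_1\ge1$ such that, for $0\le a\le|\zeta|$, the event above is determined by the cube of side $\Lambda_1R$ centred at $\pi P$. Fix an integer $K\ge2$ with $K|\xi|\ge(1+\sqrt D)\Lambda_1$. If the $y$-coordinates of two base points differ by at least $KR|\xi|$, the corresponding events have covariance at most $\alpha(\Lambda_1R)$.

**Proposition 3.** *There is a constant $C_*$, independent of $R\ge2$, $a\ge0$ and $A>0$, such that*
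$$T_R(a+s)\le(A/s)^q\quad\text{for all }s>0\tag6$$
*implies*
$$\ell(\zeta)\le a+C_*A+C_*(\log R)^{1-\kappa/q}.$$

*Proof.* **Step 1: a recursion.** Let $M\ge2$ be an integer and $n=M(K+1)$. We claim that for $a\ge0$ and $s>0$,
$$T_{MR}(a+s)\le n\,T_R\Big(a+\frac{Ms}{2K}\Big)+n^2\Big[T_R\Big(a+\frac s2\Big)^2+\alpha(\Lambda_1R)\Big].\tag7$$
We may assume $a+s<|\zeta|$. Given $P$, put
$$P_{ij}=P+R\Big[i\zeta+\Big(i\big(a+\tfrac s2\big)+j\,\tfrac{Ms}{2K}\Big)e\Big].$$
Consider the $n$ sites $(i,j)$ with $0\le i<M$ and $0\le j\le K$. Call a site *slow* if $P_{ij}\not\to P_{i+1,j}$, and *blocked* if $P_{ij}\not\to P_{i+1,j+1}$.

By a union bound, outside an event whose probability is at most the right side of (7), both of the following hold:

- no site is blocked;
- there are no two slow sites $(i,j)$, $(i',j')$ with $i'\ge i+K$ and $j'\ge j$.

Walk from $(0,0)$, increasing $i$ by one at each step and increasing $j$ by one exactly at slow sites. The walk meets at most $K$ slow sites, since otherwise the first and the $(K+1)$-st would form a forbidden pair. Hence $P\to P_{Mj}$ for some $j\le K$. Since $P_{Mj}=P+MR(\zeta+be)$ with $b\le a+s$, this proves (7).

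**Step 2: iteration.** Since $q>1$, we can fix $M$ so large that
$$M(K+1)(2K/M)^q\le4^{-q}.$$
Assume (6). The terms in (7) are bounded as follows.

- The first is at most $(A/4s)^q$.
- The quadratic term is at most $n^2(2A/s)^{2q}$. This is at most $(A/4s)^q$ when $s\ge C_1A$, for a suitable $C_1$.
- The mixing term is needed only for $s<|\zeta|$. There it is at most $(C_2\alpha(\Lambda_1R)^{1/q}/s)^q$.

Thus $T_{MR}(a+s)\le(A'/s)^q$ for $s\ge C_1A$, where
$$A'=\tfrac12A+C_2\,\alpha(\Lambda_1R)^{1/q}.$$
It follows that (6) holds with $(R,a,A)$ replaced by $(MR,\,a+C_1A,\,A')$.

Iterating gives triples $(R_k,a_k,A_k)$ with $R_k=M^kR$ and
$$\sum_kA_k\le2A+2C_2\sum_k\alpha(\Lambda_1R_k)^{1/q}\le2A+C(\log R)^{1-\kappa/q}.$$
Here we used $\kappa/q>1$. Let $a_\infty=a+C_1\sum_kA_k$. For every $b>a_\infty$,
$$\sum_kT_{R_k}(b)\le\sum_k\Big(\frac{A_k}{b-a_\infty}\Big)^q<\infty.\tag8$$

**Step 3: all scales and base points.** It remains to show that (8) implies $\ell(\zeta)\le b$. Put $\zeta_b=\zeta+be$. By Borel–Cantelli, almost surely, for every $N$ and all large $k$,
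$$R_k(m+j\zeta_b)\to R_k(m+(j+1)\zeta_b)\tag9$$
for all $m\in\mathbb Z^{d+2}$ with $|m|\le N$ and all integers $0\le j\le N$.

Fix $\rho,\theta>0$. For large $S$, choose $k$ with $R_k\le\theta S<MR_k$. Let $|P|\le\rho S$. By (R2), $P\to R_km$ for some $m\in\mathbb Z^{d+2}$ with $|R_km-P|\le CR_k$. Both $|m|$ and $J=\lfloor S/R_k\rfloor$ are bounded independently of $S$ and $P$.

Applying (9) $J$ times, we reach a point within $C\theta S$ of $P+S\zeta_b$, where $C$ does not depend on $\rho$ or $\theta$. By (R2), $P\to P+S(\zeta_b+C\theta e)$. Hence $\ell(\zeta)\le b+C\theta$. Let $\theta\downarrow0$ and $b\downarrow a_\infty$. ∎

## 4. Directions outside the cone are unlikely

**Proposition 4.** *If $\ell(\zeta)>0$, then $\sup_P\mathbb P(P\to P+R\zeta)\to0$ as $R\to\infty$.*

*Proof.* Suppose that $\mathbb P(P_R\to P_R+R\zeta)\ge c>0$ along a sequence $R\to\infty$. All limits below are along this sequence.

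By (R2), every point $Q$ connects to a translate of $P_R$ by $\mathbb Z^D\times\mathbb R$ at bounded distance from $Q$. The resulting bounded error is absorbed, for large $R$, by adding to $\zeta$ any vector in the interior of $\mathcal K$. Choosing this vector small and generic, we may assume that $\xi\ne0$, that $\eta:=\ell(\zeta)>0$, and that
$$\mathbb P(Q\to Q+R\zeta)\ge c\quad\text{for every }Q.\tag{10}$$

Use the notation of Section 3 for this $\zeta$. Fix a large integer $n$ and put
$$\theta=\frac{\eta}{5(n+1)K},\qquad \zeta'=\zeta+(\eta+\theta)e,\qquad S=(n+1)KR.$$
The vector $\zeta'$ is attainable. Given $P$, let $Q_i=P+iKR\zeta'$ and $E_i=\{Q_i\to Q_i+R\zeta\}$ for $1\le i\le n$. Chebyshev's inequality for $\sum_i\mathbf 1_{E_i}$ gives
$$\mathbb P(\text{no }E_i\text{ occurs})\le\frac1{nc}+\frac{\alpha(\Lambda_1R)}{c^2}.$$

With probability $1-o(1)$, uniformly in $P$, we have for all $i$
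$$P\to Q_i\qquad\text{and}\qquad Q_i+R\zeta\to P+R\zeta+(S-R)\zeta'.$$
This is because both increments are fixed positive multiples of $R\zeta'$. If in addition some $E_i$ occurs, then $P\to P+S\zeta+(S-R)(\eta+\theta)e$. Since $R\eta=5\theta S$,
$$(S-R)(\eta+\theta)\le S(\eta-4\theta).$$

Put $a=\eta-4\theta\ge0$. For large $R$ we have shown that $T_S(a)\le2/(nc)$. Also $T_S(a+5\theta)=o(1)$, because $\zeta'$ is attainable, and $T_S$ vanishes beyond $|\zeta|$. So for large $R$, (6) holds at scale $S$ with
$$A=5\theta\,(2/(nc))^{1/q}.$$
Proposition 3 gives, as $R\to\infty$,
$$\eta\le\eta-4\theta+5C_*\theta\,(2/(nc))^{1/q}.$$
Since $C_*$ does not depend on $n$, this is false for large $n$. ∎

Let $F_R(\rho,\delta)$ be the event that $P\to P+R\zeta$ for some $|P|\le\rho R$ and some $|\zeta|\le\rho$ with $\ell(\zeta)>\delta$.

**Lemma 5.** *Given $\rho,\delta>0$, there are a finite set $V\subset\{\ell>0\}$ and a constant $C$ with the following property. On $F_R(\rho,\delta)$, there are $\zeta''\in V$ and a ball of radius $\delta R/4$, contained in $B(0,CR)$, all of whose points $P'$ satisfy $P'\to P'+R\zeta''$. Consequently*
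$$\mathbb P(F_R(\rho,\delta))\to0.\tag{11}$$

*Proof.* Let $\theta=\delta/4$. Take a finite $\theta$-net in $\{|\zeta|\le\rho,\ \ell(\zeta)\ge\delta\}$, and let $V$ be its translate by $3\theta e$. Then $\ell\ge\theta$ on $V$.

Suppose $P,\zeta$ witness $F_R$. Choose $\zeta'$ in the net within $\theta$ of $\zeta$. If $|P'-(P-\theta Re)|\le\theta R$, then (R2) gives
$$P'\to P\to P+R\zeta\to P'+R(\zeta'+3\theta e).$$
This proves the first claim. Such a ball contains a point of a deterministic grid whose cardinality is bounded independently of $R$. So Proposition 4 gives (11). ∎

## 5. The almost sure statement

**Proposition 6.** *If $\ell(\zeta)>0$, then almost surely $0\not\to R\zeta$ for all large $R$.*

*Proof.* Put $\eta=\ell(\zeta)$. Choose a linear functional $\varphi\le\ell$ with $\varphi(\zeta)=\eta$. Then $\varphi$ has norm at most $1$, and $\varphi(e)=-1$. Let $e_0=(0,0,1)$.

A trajectory can stay for a long time in one atypical region of the medium. We distinguish two cases, according to whether waiting increases $\varphi$.

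**Case 1: $\varphi(e_0)\le0$.** Call $\varphi$ of the increment of a trajectory its *gain*. Let $B_R(z,s)$ be the event that some trajectory of length at most $R$, whose initial point projects into $z+[0,R]^D$, has gain greater than $sR$. This event is determined by the cube $z+[-R,2R]^D$. Set $\beta_R(s)=\sup_z\mathbb P(B_R(z,s))$. By stationarity and (11),
$$\beta_R(s)\to0\quad\text{for each }s>0.\tag{12}$$

We claim that for integers $M\ge1$, with $C_3=4+4\sqrt D$,
$$\beta_{MR}(s+C_3/M)\le(3M)^{2D}\big[\beta_R(s)^2+\alpha(3R)\big].\tag{13}$$
Cut a trajectory of length at most $MR$ into $M$ pieces of length at most $R$. Call a piece *exceptional* if its gain exceeds $sR$.

Suppose the projected initial points of all exceptional pieces are within $(C_3-1)R$ of each other. Consider the portion from the start of the first exceptional piece to the end of the last. Its projected increment has norm at most $C_3R$. Since $\varphi(e_0)\le0$, its gain is at most $C_3R$. The total gain is then at most $MsR+C_3R$.

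Therefore, on $B_{MR}(z,s+C_3/M)$, two exceptional pieces start more than $(C_3-1)R$ apart in projection. Tile $z+[-MR,2MR]^D$ by $(3M)^D$ cubes of side $R$. These two pieces witness events $B_R(\cdot,s)$ for two tiles whose tripled cubes are at distance at least $3R$. A union bound gives (13).

Now fix $s>0$ and an integer $M_0\ge2C_3/s$. Let $M_j=2^jM_0$ and $G_j=(3M_j)^{2D}$. Given a large $S$, put $n=\lceil\log_2(\kappa\log\log S)\rceil$ and define
$$S_0=\frac S{M_0\cdots M_{n-1}},\quad S_{j+1}=M_jS_j,\qquad s_0=s,\quad s_{j+1}=s_j+\frac{C_3}{M_j}.$$
Then $M_n\le C\log\log S$, $S_0\ge\sqrt S$, $S_n=S$ and $s_n\le2s$.

Put $Y_j=2G_{j+1}\beta_{S_j}(s_j)$. Since $G_jG_{j+2}=G_{j+1}^2$, inequality (13) gives, for $j<n$,
$$Y_{j+1}\le\tfrac12(Y_j^2+\vartheta),\qquad\text{where }\vartheta=C(\log\log S)^{4D}(\log S)^{-\kappa}.$$
For large $S$ we have $\vartheta\le1$ and, by (12), $Y_0\le\exp(-1)$. By induction, $Y_j\le\max\{\exp(-2^j),\vartheta\}$. Hence
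$$\beta_S(2s)\le C(\log\log S)^{4D}(\log S)^{-\kappa}.$$

Thus $\sum_k\beta_{2^k}(s)<\infty$ for every $s>0$. If $0\to R\zeta$ and $2^{k-1}<\Lambda|\zeta|R\le2^k$, then $B_{2^k}\big(0,\eta/(2\Lambda|\zeta|)\big)$ occurs. Borel–Cantelli finishes this case.

**Case 2: $\mu:=\varphi(e_0)>0$.** We convert a gain into extra elapsed time. Elapsed time does not change the medium, so Kingman's theorem will apply.

Let $\zeta_0=\zeta+\eta e$, so that $\ell(\zeta_0)=\varphi(\zeta_0)=0$. Fix a rational $\sigma$ with $0<\sigma<\min\{\eta/3,1/2\}$. Fix a rational vector $\zeta_1$ with
$$\ell(\zeta_1)<0,\qquad|\zeta_1-\zeta_0|\le\sigma\mu/2.$$
Let $I=m\mathbb Z$, where $m$ is a common denominator of the coordinates of $\zeta_1$. Put $P_i=i\zeta_1$.

Fix a positive $N\in I$. Call $i\in I$ *regular* if $P_{i-s}\to P_i\to P_{i+s}$ for all integers $s\ge N$. Since $\zeta_1$ is attainable,
$$\delta_N:=\mathbb P(0\text{ is not regular})\to0\quad\text{as }N\to\infty.$$
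If $i,j$ are regular and $j-i\ge2N$, then $P_i\to P_{i+N}\to P_j$.

For $k<n$ in $I$, let $W_{k,n}$ be the supremum of all rational $t$ for which there are regular indices $i<j$ in $[k+2N,n-2N]$ with
$$0\le t\le j-i,\qquad P_i\to P_j+te_0.$$
Set $W_{k,n}=0$ if there is no such $t$. Connecting regular indices and using (R1), we get $W_{k,n}\ge W_{k,l}+W_{l,n}$ for $k<l<n$. The family is stationary under $I$, and $0\le W_{k,n}\le n-k$. By Kingman's theorem [K], the possibly random limit
$$W_\infty=\lim_{n\to\infty}W_{-2N,n}/n$$
exists almost surely.

Put $n'=n+2N$. Suppose that $-2N$ and $n$ are regular and that $W_{-2N,n}>\sigma n'$. Then
$$P_{-2N}\to P_{-2N}+n'(\zeta_1+\lambda e_0)\quad\text{for some }\lambda\in(\sigma,1].$$
Moreover $\ell(\zeta_1+\lambda e_0)\ge\varphi(\zeta_1)+\lambda\mu>\sigma\mu/2$. By (11), the probability of such a connection tends to zero. Fatou's lemma gives
$$\mathbb P(W_\infty>\sigma)\le2\delta_N.\tag{14}$$

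Now suppose that $0$ is regular and that $0\to R\zeta$ for arbitrarily large $R$. By Birkhoff's theorem, almost surely on the event that $0$ is regular, the regular indices have a positive limiting density. So we can choose regular $j=j(R)$ with $j/R\to1$. For large $R$,
$$P_j+2\sigma je_0-R\zeta=R\big(\eta e+(\zeta_1-\zeta_0)+2\sigma e_0+o(1)\big)\in\mathcal K,$$
because $\mu\le1$ and $3\sigma<\eta$. Hence $W_{-2N,j+2N}\ge2\sigma j$ for arbitrarily large $j$, and $W_\infty\ge2\sigma$.

By (14), the probability that $0\to R\zeta$ for arbitrarily large $R$ is at most $3\delta_N$. Let $N\to\infty$. ∎

**Proof of Theorem 2, part 2.** Fix rational $\rho,\delta>0$, and take $V$ from Lemma 5. Let $Z_N$ be the set of $z\in\mathbb Z^D$ such that $(z,0)\to(z,0)+R\zeta$ for some $R\ge N$ and $\zeta\in V$.

By the ergodic theorem, $Z_N$ has an asymptotic density in centred cubes, with mean $\mathbb P(0\in Z_N)$. By Proposition 6, this mean tends to zero as $N\to\infty$.

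If $F_R(\rho,\delta)$ occurs for arbitrarily large $R$, then Lemma 5 and (R1) show that every $Z_N$ has density at least $c(\rho,\delta)>0$. By Markov's inequality, this has probability zero. ∎

## 6. Proof of Theorem A

The closed convex cone $\mathcal C$ satisfies (5). It contains all vectors with $|\xi|\le c_0\tau$ and $h\ge C_0\tau$, including $(0,1,0)$. Hence $\{(v,h):(v,h,1)\in\mathcal C\}$ is the epigraph of a lower semicontinuous convex superlinear function $\overline L$. Its Legendre transform $\overline H$ satisfies
$$c_0|p|-C_0\le\overline H(p)\le H^+(p).$$
By the Hopf–Lax formula, the effective solution is Lipschitz and, for $t>0$,
$$\bar u(x,t)=\min\{r:\ (x-y,r-g(y),t)\in\mathcal C\text{ for some }y\}.\tag{15}$$
By Lemma 1 and scaling,
$$u^\varepsilon(x,t)=\min\{r:\ \varepsilon^{-1}(y,g(y),0)\to\varepsilon^{-1}(x,r,t)\text{ for some }y\}.\tag{16}$$

Both minima are at most $g(x)+C_0t$. Apply (5) with $|p|=\operatorname{Lip}g+1$ and $p$ in the direction of $x-y$. This shows that a minimizing increment $\zeta=(x-y,r-g(y),t)$ satisfies $|\zeta|\le Ct$, in both problems. So Theorem 2 applies with $R=1/\varepsilon$, uniformly for $(x,t)$ in a compact set. Fix $\delta>0$ and let $\varepsilon$ be small.

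If $\zeta$ minimizes (16), then $\zeta+\delta e\in\mathcal C$ by part 2. Therefore
$$\bar u(x,t+\delta e_\tau)\le u^\varepsilon(x,t)+\delta e_h.$$

If $t>\delta e_\tau$, let $\zeta$ minimize (15) at $(x,t-\delta e_\tau)$. Then $\ell(\zeta+\delta e)\le-\delta$, and part 1 gives
$$u^\varepsilon(x,t)\le\bar u(x,t-\delta e_\tau)+\delta e_h.$$
For $t\le\delta e_\tau$, use $u^\varepsilon\le g+C_0t$ instead.

Since $\bar u$ is Lipschitz, $|u^\varepsilon-\bar u|\le C\delta$ on the compact set. The null set in Theorem 2 does not depend on $g$. ∎

## 7. Proof of Theorem B

Use the unimodular coordinates
$$a=2y-r,\quad b=r-y,\qquad\text{so that}\qquad y=a+b,\quad r=a+2b.$$
"Horizontal" and "vertical" refer to the $(a,b)$-plane.

### The medium

We will choose integer intervals $I_j=[m_j,n_j]$ with $m_1=3$ and $n_j<m_{j+1}$. Independently for each site $w\in\mathbb Z^2$ and each $n\in I_j$, place a segment of length $n$ starting at $w$ with probability
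$$\lambda_n=\frac1{n^3\log n}.$$
It points to the right if $j$ is odd and upward if $j$ is even. Since $\sum_{n\ge3}(n+1)\lambda_n<1$, almost surely every site lies on finitely many segments.

Set $F(w)=2$ if the longest segment through $w$ is vertical. Set $F(w)=1$ otherwise, including when there is no segment. Choose a smooth $\chi\ge0$, supported in $(-\frac23,\frac23)$, whose integer translates sum to one. Define
$$f=\sum_{(i,l)\in\mathbb Z^2}F(i,l)\,\chi(a-i)\,\chi(b-l).$$
Then $H=p^2-f^2$ satisfies (H1)–(H3), and $L=v^2/4+f^2$.

### Mixing

Take two squares of side $R$ at distance at least $R$, with $R$ large. A potential segment that can affect both has length $n\ge cR$. There are at most $CR(R+n)$ such segments of length $n$. The probability that any of them is present is at most
$$\sum_{n\ge cR}CR(R+n)\lambda_n\le\frac C{\log R}.$$
Conditionally on their absence, the fields in the two squares are independent. This proves (M$_1$), for any choice of the intervals.

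### The scales

Let $X_j(w)$ be the largest distance one can travel forward from the site $w$ along a single segment whose length is in $I_j$. Set it to zero if no such segment contains $w$. Since $1-\exp(-x)\ge x/2$ on $[0,1]$, for $k\ge1$ we have
$$\mathbb P(X_j\ge k)\ge\frac12\sum_{n\in I_j,\ n\ge k}(n-k+1)\lambda_n.$$
Summing over $k$,
$$\mathbb EX_j\ge\frac14\sum_{n\in I_j}\frac1{n\log n}.$$

Given $m_j$, make the following choices in order.

1. Choose $n_j$ so that $\mathbb EX_j\ge9$. This is possible because $\sum1/(n\log n)$ diverges.
2. Choose $k_j\ge j$ so that a sum of $k_j$ independent copies of $X_j$ is at least $R_j:=8k_j$, with probability at least $1-2^{-j}$.
3. Choose $m_{j+1}>n_j$ so that $\sum_{n\ge m_{j+1}}(k_jn_j+1)(k_jn_j+1+n)\lambda_n\le2^{-j}$.

By the third choice, almost surely for all large $j$, no segment longer than $n_j$ meets $[0,k_jn_j]^2$. Below we take such a $j$ and write $k=k_j$ and $R=R_j$. Let $u$ be the solution with $\varepsilon=1$ and $g=2|x|$.

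### Odd $j$: a cheap path

Set $a_0=0$ and $a_{i+1}=a_i+X_j(a_i,i)$. Distinct rows are independent, so the increments are independent copies of $X_j$. Almost surely, $a_k\ge R$ for all large odd $j$.

Follow the staircase through $(a_i,i)$, $(a_{i+1},i)$, $(a_{i+1},i+1)$, for $i=0,1,\dots$. It meets the line $y=R$ at a point with $b\le k=R/8$. On its horizontal parts $f=1$, because the longest segments through their sites have lengths in $I_j$.

Traverse the horizontal parts with $(\dot y,\dot r)=(2,2)$ and the vertical parts with $(\dot y,\dot r)=(4,8)$. Both satisfy $\dot r\ge L$. We reach $y=R$ at time $R/2-b/4$ and height $R+b$. Then rest for time $b/4$, with $\dot r=4$. Lemma 1 gives
$$u(R,R/2)\le R+2b\le\tfrac54R.$$

### Even $j$: a barrier

Set $b_0=0$ and $b_i=b_{i-1}+X_j(i,b_{i-1})$. As before, almost surely $b_k\ge R$ for all large even $j$. If $1\le i\le k$ and $b_i>b_{i-1}$, then $f=2$ on the rectangle
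$$[i-\tfrac13,i+\tfrac13]\times[b_{i-1},b_i].$$

Consider any Lipschitz curve that starts in $\{a\le0,\ b\ge0\}$ and satisfies $\dot r\ge f|\dot y|$. Along it $\dot b\ge0$, and $\dot a\le0$ wherever $f=2$.

We claim that $b\ge b_i$ when the curve first reaches $a=i$, for $1\le i\le k$. By induction, $b\ge b_{i-1}$ on a time interval preceding that moment. If $b<b_i$ at that moment, then just before it the curve lies in the rectangle above. There $a$ cannot increase, which is a contradiction.

If the curve ends on the line $y=R$, it therefore ends with $a<k$. Otherwise we would have $a+b\ge k+b_k>R$. So its final height satisfies
$$r=2R-a>\tfrac{15}8R.\tag{17}$$

Every trajectory satisfies $\dot r\ge\dot y^2/4+f^2\ge f|\dot y|$. The graph of $g$ lies in $\{a\le0,\ b\ge0\}$. Hence $u(R,R/2)\ge15R/8$.

Finally take $\varepsilon_j=1/R_j$. Since $g$ is positively homogeneous, $u^{\varepsilon_j}(1,\frac12)=u(R_j,R_j/2)/R_j$. ∎

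## 8. Proof of Theorem C

Let physical time play the role of the height $r$, and take
$$H(y,r,p)=|p|-1/\nu(y,r).$$
This satisfies (H1)–(H3). Its trajectories are the curves with $|\dot\gamma|\le1$ and $\dot U\ge1/\nu(\gamma,U)$. Their increments, and hence all vectors of $\mathcal C$, satisfy
$$|\xi|\le\tau\le\nu_+h,\tag{18}$$
where $\nu_+$ is the upper bound of $\nu$.

**Theorem 2 holds under the weaker mixing assumption.** Covariances were estimated in three places. In each, we can arrange that the cubes are separated in $r$.

- *Proposition 3.* Assume $h>0$, and choose $K\ge2$ with $Kh\ge2\Lambda_1$. If $i'\ge i+K$ and $j'\ge j$, the heights of $P_{ij}$ and $P_{i'j'}$ differ by at least $KRh$.
- *Proposition 4.* After the reduction to (10) we have $\xi\ne0$. By (18), the vector $\zeta+\ell(\zeta)e\in\mathcal C$ has positive height. Replace $\zeta$ by $\zeta+be$, with $b$ slightly less than $\ell(\zeta)$. This preserves (10) and $\ell(\zeta)>0$, and makes $h>0$. The heights of the $Q_i$ then differ by at least $KRh$.
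- *Inequality (13).* If two exceptional pieces start at heights at least $7R$ apart, their tripled cubes are $3R$ apart in $r$. Otherwise the portion spanning all exceptional pieces rises by at most $8R$. By (18), its gain is at most $CR$. So (13) holds with a different $C_3$.

**Convergence.** Let $\mathcal R^\varepsilon_s(y)$ be the set of endpoints at time $s$ of paths with $\gamma(0)=y$ and $|\dot\gamma(t)|\le\nu(\gamma(t)/\varepsilon,t/\varepsilon)$. The control formula for (2) is [JST]
$$w^\varepsilon(x,s)=\min\{g(y):\ x\in\mathcal R^\varepsilon_s(y)\}.$$

A trajectory reparametrized by its height is such a path for $\varepsilon=1$. Conversely, such a path becomes a trajectory under the change of parameter $d\tau=\nu\,dr$. So for $s>0$, $x\in\mathcal R^\varepsilon_s(y)$ if and only if $\varepsilon^{-1}(y,0,0)\to\varepsilon^{-1}(x,s,\tau)$ for some $\tau$.

Put $\mathcal W=\{\xi:(\xi,1,\tau)\in\mathcal C\text{ for some }\tau\}$. This set is nonempty and convex, and it is compact by (18). By Theorem 2, almost surely, for every $\delta>0$ and all small $\varepsilon$,
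$$(s-\delta)\mathcal W\subset\mathcal R^\varepsilon_s(y)-y\subset(s+\delta)\mathcal W.$$
This holds uniformly for bounded $(y,s)$, with the first inclusion for $s>\delta$. The control formula now gives the asserted convergence.

**Sharpness.** Take $\nu=1/f$ with $f$ from Section 7, and $g(x)=x$. For large odd $j$, the staircase is an admissible path from $0$ that reaches $R_j$ before time $5R_j/4$. For large even $j$, (17) shows that no admissible path from $y\le0$ reaches $R_j$ by time $7R_j/4$. Hence
$$w^{\varepsilon_j}(1,\tfrac54)\le0\quad(j\text{ odd}),\qquad w^{\varepsilon_j}(1,\tfrac74)>0\quad(j\text{ even}).$$
A homogenized limit would have the form $x-ct$, with both $c\ge4/5$ and $c\le4/7$. This is impossible. ∎
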